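\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[top=1.25in, bottom=1.25in, left=1.0in, right=1.0in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{main}{Theorem 4}
\newtheorem*{mainquasi}{Theorem 5}

\newcommand{\set}[1]{\left\{ #1 \right\}}
\newcommand{\vph}{\varphi}
\newcommand{\claim}[2]{\medskip{\noindent\bf Claim #1.}~{\it #2}\par}
\newenvironment{claimproof}{\par\noindent\underline{Proof:}\space\ignorespaces}
{\leavevmode\unskip\nobreak\hfill$\square$\par}

\title{Kempe chains and the 5/6 bound for line graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cranston and Rabern proved that
$\chi(Q)\le\max\set{\omega(Q),\frac{5\Delta(Q)+8}{6}}$ whenever $Q$ is the line
graph of a multigraph.  We give a short, self-contained proof that uses only
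Kempe chains.  With one further argument we obtain the same bound for all
quasi-line graphs, as Cranston and Rabern conjectured.
\end{abstract}

\section{Overview}

A \emph{line graph} is always the line graph of a finite loopless multigraph.
We write $\chi$, $\omega$, and $\Delta$ for chromatic number, clique number,
and maximum degree.  Rabern~\cite{Rabern} bounded the chromatic number of a
line graph by $\max\set{\omega,\frac{7\Delta+10}{8}}$ and conjectured the
following improvement, which was later proved by Cranston and
Rabern~\cite{CR}.  Our purpose is to give it a simple proof.

\begin{main}[$\frac56$-Theorem]
For every line graph $Q$,
\[\chi(Q)\le \max\set{\omega(Q),\frac{5\Delta(Q)+8}{6}}.\]
\end{main}

Equality holds for the line graph of a 5-cycle whose edges all have the same
odd multiplicity $t$, where $\omega=2t$, $\Delta=3t-1$, and
$\chi=\frac{5t+1}{2}$.

The proof in~\cite{CR} has two parts.  The first uses Tashkinov trees to prove
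a weak form of the Goldberg--Seymour Conjecture.  The second treats critical
multigraphs whose chromatic index equals their density, by means of lengthy
degree computations.  Both parts rely on a bound on edge multiplicities
from~\cite{Rabern}.  The Goldberg--Seymour Conjecture has since been proved by
Chen, Jing, and Zang~\cite{CJZ}; see also~\cite{CHYZ,Jing}.  Quoting it
replaces the first part with a much deeper theorem and leaves the second part
in place.

We need none of these tools.  Suppose that $\chi(Q)=k+1>\omega(Q)$, and pass to
a critical subgraph.  We find an induced odd cycle of length at least 5, and a
$k$-coloring of the remaining vertices, such that two colors appear on no
neighbor of the cycle.  Now consider the degree sum of five consecutive
vertices of the cycle.  The cycle itself contributes 10, and we show that each
of the other $k-2$ colors contributes at least 6.  So
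$5\Delta(Q)\ge 10+6(k-2)$, which is exactly the desired bound.

Section~\ref{sec:chains} contains this count, and Section~\ref{sec:main}
constructs the coloring that it needs.  These two sections form the entire
proof of Theorem~\ref{thm:main}, and they quote no results.  In
Section~\ref{sec:quasi} we extend the bound to \emph{quasi-line graphs}, the
simple graphs in which every neighborhood is a union of two cliques.  This
confirms Conjecture~21 of~\cite{CR}.

\begin{mainquasi}
Every quasi-line graph $Q$ with $\chi(Q)>\omega(Q)$ has five vertices whose
degrees sum to at least $6\chi(Q)-8$.  Hence the bound in the
$\frac56$-Theorem holds for all quasi-line graphs.
\end{mainquasi}

\section{Kempe chains}
\label{sec:chains}

In this section, $Q$ is a quasi-line graph that is not $k$-colorable.  Every
line graph is a quasi-line graph, since the edges at each end of a given edge
form a clique.  A \emph{coloring} is a proper coloring with colors from
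$\{1,\ldots,k\}$, and an \emph{$\alpha$-neighbor} of a vertex is a neighbor
colored $\alpha$.  An \emph{$\alpha,\beta$-chain} is a component of the
subgraph induced by the vertices colored $\alpha$ or $\beta$.  Swapping
$\alpha$ and $\beta$ on a chain gives another coloring.  No vertex of $Q$ has
three pairwise nonadjacent neighbors; that is, $Q$ is \emph{claw-free}.  So
each vertex has at most two neighbors of each color, and each chain is a path
or a cycle.

In a coloring of $Q-v$, every color appears on a neighbor of $v$, since
otherwise we could color $v$.  A neighbor of $v$ is \emph{solitary} if no other
neighbor of $v$ has its color.  The coloring is \emph{good} if $v$ has two
nonadjacent solitary neighbors.  Our first lemma is standard; compare the proof
of Brooks' Theorem by Mel'nikov and Vizing~\cite{MV}.

\begin{lem}
\label{lem:path}
In a coloring of $Q-v$, let $a$ and $b$ be nonadjacent solitary neighbors of
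$v$, colored $\alpha$ and $\beta$.  Then the $\alpha,\beta$-chain containing
$a$ is a path with ends $a$ and $b$.
\end{lem}
\begin{proof}
The chain contains $b$, since otherwise we could swap its colors and give
$\alpha$ to $v$.  The $\beta$-neighbors of $a$ are different from $b$, so they
are nonadjacent to $v$.  As $Q$ is claw-free, there is at most one of them.
Thus $a$ is an end of the chain, and by symmetry so is $b$.
\end{proof}

Adding $v$ to this path gives an odd cycle, around which we can move the
uncolored vertex.  This cycle is familiar in edge-coloring~\cite{Goldberg}.
The idea of following a third color while moving around it comes from
Chudnovsky, King, Plumettaz, and Seymour~\cite{CKPS} and from the Parallel Edge
Lemma of~\cite{CR}.  The new point is that, with no hypothesis on fans or
degrees, every third color must appear twice around one of any five consecutive
vertices.

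\begin{lem}[Five Vertex Lemma]
\label{lem:five}
If $Q-v$ has a good coloring for some vertex $v$, then $Q$ has five vertices
whose degrees sum to at least $6k-2$.
\end{lem}
\begin{proof}
Take $a,b,\alpha,\beta$ as in Lemma~\ref{lem:path}.  The $\alpha,\beta$-chain
from $a$ to $b$ forms with $v$ an induced odd cycle $C$ of length at least 5,
and no vertex outside $C$ that is colored $\alpha$ or $\beta$ has a neighbor on
$C$.  We keep the colors outside $C$ fixed.  For any vertex $c$ of $C$,
alternating $\alpha$ and $\beta$ along $C-c$ gives a coloring of $Q-c$.  So $c$
has a $\gamma$-neighbor for every color $\gamma\notin\{\alpha,\beta\}$.

Let $c_1,\ldots,c_5$ be consecutive vertices of $C$.  It suffices to show, for
each $\gamma\notin\{\alpha,\beta\}$, that one of them has two
$\gamma$-neighbors, for then
\[d(c_1)+\cdots+d(c_5)\ge 10+6(k-2)=6k-2.\]

Suppose instead that each $c_i$ has exactly one $\gamma$-neighbor, $w_i$.  The
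vertices $w_i$ are not all the same, because two cliques cannot cover
$c_1,\ldots,c_5$.  So $w_i\ne w_{i+1}$ for some $i$, and by reversing the
numbering we may assume that $i\le 2$.  Let $w=w_{i+1}$.  Now $w$ is
nonadjacent to $c_i$.  It is adjacent to $c_{i+2}$, since otherwise
$c_i,c_{i+2},w$ are pairwise nonadjacent neighbors of $c_{i+1}$.

Uncolor $C$, and then alternate $\alpha$ and $\beta$ along the path
$C-\{c_{i+1},c_{i+2}\}$ so that both of its ends, $c_i$ and $c_{i+3}$, get
$\beta$.  Let $R$ be the $\beta,\gamma$-chain containing $w$.  We can give
$\alpha$ to either one of $c_{i+1}$ and $c_{i+2}$, and neither choice changes
$R$.

First give $\alpha$ to $c_{i+2}$.  Then $w$ and $c_i$ are nonadjacent solitary
neighbors of $c_{i+1}$.  By Lemma~\ref{lem:path}, $R$ is a path with ends $w$
and $c_i$.

Now give $\alpha$ to $c_{i+1}$ instead.  Then $w$ and $c_{i+3}$ are solitary
neighbors of $c_{i+2}$.  If they are nonadjacent, then $c_{i+3}$ is an end of
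$R$ by Lemma~\ref{lem:path}.  If they are adjacent, then again $c_{i+3}$ is an
end of $R$, since $w$ is its only $\gamma$-neighbor.  So the path $R$ has three
ends, a contradiction.
\end{proof}

\section{The \texorpdfstring{$\frac56$}{5/6}-Theorem}
\label{sec:main}

A graph $Q$ is \emph{critical} if $\chi(Q-v)<\chi(Q)$ for every vertex $v$.  It
remains to find a good coloring in a critical line graph, and this takes at
most one swap.  The swap is of a kind often used to enlarge a Tashkinov tree,
as in~\cite[Lemma~2]{CR}, but we need it only for a triangle.

\begin{lem}
\label{lem:good}
If $Q$ is a critical line graph with $\chi(Q)=k+1$ and $\omega(Q)\le k$, then
$Q-v$ has a good coloring for some vertex $v$.
\end{lem}
\begin{proof}
Let $Q$ be the line graph of $G$.  We work with edge-colorings of $G$, and say
that a vertex of $G$ \emph{misses} a color if no incident edge has that color.
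Since $\omega(Q)\le k$, each vertex of $G$ has degree at most $k$, and any
three vertices span at most $k$ edges.  Note that if $xy$ is the only uncolored
edge and $x$ misses $\alpha$, then some edge at $y$ is colored $\alpha$, and
that edge is a solitary neighbor of $xy$ in $Q$.

Color all edges of $G$ but one, $xy$.  Now $x$ misses some color $\alpha$, and
$y$ misses some other color $\beta$.  If the $\beta$-edge at $x$ and the
$\alpha$-edge at $y$ have no common end, then the coloring is good.  So assume
that these two edges form with $xy$ a triangle $T$, with vertices $x,y,z$.

Uncolor the edges of $T$, so that $x$, $y$, and $z$ all miss both $\alpha$ and
$\beta$.  At most $k-3$ other edges have both ends in $\{x,y,z\}$, so some
color $\gamma\notin\{\alpha,\beta\}$ appears on none of them.  Consider the
spanning subgraph of $G$ formed by the edges colored $\alpha$ or $\gamma$.  Its
components are paths and cycles, and in it $x$, $y$, and $z$ have degree at
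most 1.  So no component contains all three, and hence some component contains
exactly one of them; by symmetry, say $x$.  Swap $\alpha$ and $\gamma$ on this
component (which may have no edges).  Now $x$ misses $\beta$ and $\gamma$,
while nothing has changed at $y$ or $z$.

In $T$, color $xz$ with $\beta$ and $yz$ with $\alpha$.  Only $xy$ is
uncolored, $x$ misses $\gamma$, and $y$ misses $\beta$.  So $xz$ and the
$\gamma$-edge at $y$ are solitary neighbors of $xy$.  By the choice of $\gamma$
they have no common end, so this coloring is good.
\end{proof}

\begin{thm}[$\frac56$-Theorem]
\label{thm:main}
For every line graph $Q$,
\[\chi(Q)\le \max\set{\omega(Q),\frac{5\Delta(Q)+8}{6}}.\]
\end{thm}
\begin{proof}
Suppose that $\chi(Q)=k+1>\omega(Q)$.  A minimal induced subgraph of $Q$ that
is not $k$-colorable is a critical line graph with chromatic number $k+1$ and
clique number at most $k$.  By Lemmas~\ref{lem:good} and~\ref{lem:five}, it has
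five vertices whose degrees sum to at least $6k-2$.  Thus
$5\Delta(Q)\ge 6k-2=6\chi(Q)-8$.
\end{proof}

\section{A strengthening to quasi-line graphs}
\label{sec:quasi}

Only Lemma~\ref{lem:good} used the underlying multigraph.  That lemma fails for
some quasi-line graphs, such as the complement of a 7-cycle.  In this section
we show that when it fails, we can find the five vertices in another way.  We
combine Kempe swaps with matchings in the complement of a neighborhood, in the
spirit of Hsu's algorithm for coloring claw-free perfect graphs~\cite{Hsu}.  We
use two textbook facts about bipartite graphs~\cite[Chapter~2]{Diestel}: a
maximum matching and a minimum vertex cover have the same size (K\H{o}nig), and
a matching that is not maximum has an augmenting path (Berge).

Again let $Q$ be a quasi-line graph that is not $k$-colorable.  For each vertex
$v$, let $B(v)$ be the complement of $Q[N(v)]$; this graph is bipartite.  Given
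a coloring of $Q-v$, a \emph{link} at $v$ is a path $p_0\cdots p_n$ in $B(v)$,
of odd length $n$, such that $p_0$ and $p_n$ are solitary, and $p_i$ and
$p_{i+1}$ have the same color for each odd $i<n$.  The reverse of a link is a
link, and a coloring is good precisely when it has a link of length 1.  If $a$
is a solitary neighbor of $v$, then to \emph{shift to $a$} is to move the color
of $a$ onto $v$.  The result is a coloring of $Q-a$ in which $v$ is a solitary
neighbor of $a$.

\begin{thm}
\label{thm:quasi}
Every quasi-line graph $Q$ with $\chi(Q)>\omega(Q)$ has five vertices whose
degrees sum to at least $6\chi(Q)-8$.  Hence the bound in the
$\frac56$-Theorem holds for all quasi-line graphs.
\end{thm}
\begin{proof}
As before, we may assume that $Q$ is critical, with $\chi(Q)=k+1$ and
$\omega(Q)\le k$.  By Lemma~\ref{lem:five}, we may also assume that there is no
good coloring.

In any coloring of $Q-v$, the pairs of equally colored neighbors of $v$ form a
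matching in $B(v)$ of size $d(v)-k$, which covers all but the solitary
neighbors.  Since $\omega(Q)\le k$, each independent set in $B(v)$ has size at
most $k-1$, so each vertex cover has size at least $d(v)-k+1$.  Hence the
matching has an augmenting path, and this path is a link.

Let $n$ be the least length of a link, over all vertices $v$ and all colorings
of $Q-v$; so $n\ge 3$.  In the three claims below, $p_0\cdots p_n$ is an
arbitrary link of this length, at a vertex $v$, and $\alpha$ and $\beta$ are
the colors of $p_0$ and $p_n$.

\claim{1}{The vertex $p_0$ is adjacent to $p_2,\ldots,p_n$, and $p_2$ is its
only neighbor with the color of $p_2$.}
\begin{claimproof}
For even $j\ge 2$, the vertices $p_0$ and $p_j$ are adjacent because $B(v)$ is
bipartite.  For odd $j\ge 3$, they are adjacent because otherwise
$p_0p_j\cdots p_n$ is a shorter link.  By symmetry, $p_n$ is adjacent to
$p_0,\ldots,p_{n-2}$.

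Let $\gamma$ be the color of $p_1$ and $p_2$, and suppose that $p_0$ has a
$\gamma$-neighbor $c\ne p_2$.  Since also $c\ne p_1$, the vertex $c$ is
nonadjacent to $v$.  Now $cp_2\cdots p_n$ is a path of even length in $B(p_0)$,
so $c$ is adjacent to $p_n$.  If $n\ge 5$, then $p_n$ has three
$\gamma$-neighbors, $c,p_1,p_2$, which is impossible.  So $n=3$.

Let $(t_1,t_2,t_3)=(v,p_0,p_3)$ and $(s_1,s_2,s_3)=(c,p_1,p_2)$.  The vertices
$t_j$ form a triangle $T$, and $s_i$ is adjacent to $t_j$ exactly when
$i\ne j$.  In particular, no vertex of $T$ has any further $\gamma$-neighbor.
No vertex $u$ outside $T$ has exactly one neighbor in $T$; for if that neighbor
were $t_1$, say, then $ut_2s_2s_3t_3u$ would be a 5-cycle in $B(t_1)$.  A
vertex outside $T$ colored $\alpha$ is adjacent to neither $v$ nor $p_0$, so it
has no neighbor in $T$.  The same holds for $\beta$, with $p_3$ in place of
$p_0$.

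Uncolor $T$.  Since $Q$ is claw-free, each $s_i$ now has at most one
$\alpha$-neighbor.  So no $\alpha,\gamma$-chain contains all of $s_1,s_2,s_3$,
and some chain contains exactly one of them; by symmetry, say $s_1$.  Swap the
colors on this chain, and then color $t_1$ with $\alpha$ and $t_2$ with
$\beta$.  Now $s_2$ and $t_2$ are nonadjacent solitary neighbors of $t_3$.  So
we have a good coloring, a contradiction.
\end{claimproof}

\claim{2}{The vertex $p_0$ has two $\beta$-neighbors, $p_n$ and another vertex
$q$.  After we shift to $p_0$, the path $p_2\cdots p_nqv$ is a link of length
$n$ at $p_0$.}
\begin{claimproof}
Shift to $p_0$.  Now $v$ is a solitary neighbor of $p_0$, and so is $p_2$, by
Claim~1.  If $p_n$ were also solitary, then $p_2\cdots p_n$ would be a shorter
link.  So $q$ exists.  It is nonadjacent to $v$, whose only $\beta$-neighbor is
$p_n$, and the claim follows.
\end{claimproof}

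\claim{3}{Let $w\notin\{p_0,p_n\}$ be a solitary neighbor of $v$, colored
$\delta$.  If neither $p_0$ nor $p_n$ has two $\delta$-neighbors, then $w$ is
adjacent to all of $p_0,\ldots,p_n$.}
\begin{claimproof}
Suppose that $w$ is nonadjacent to $p_j$.  By reversing the link, we may assume
that $j$ is odd.  Now $p_n\cdots p_jw$ is a link of length at most $n$, and so
exactly $n$.  By Claim~2, its first vertex $p_n$ has two $\delta$-neighbors, a
contradiction.
\end{claimproof}
\medskip

Now fix a coloring $\vph_v$ of some $Q-v$ with a link $p_0\cdots p_n$, whose
ends are colored $\alpha$ and $\beta$.  By Claim~2, shifting to $p_0$ gives a
link $p_2\cdots p_nqv$ at $p_0$, and shifting instead to $p_n$ gives a link
$p_{n-2}\cdots p_0q'v$ at $p_n$.  From these two colorings we can shift again,
to $p_2$ and to $p_{n-2}$, respectively.  Thus we obtain a coloring $\vph_x$ of
$Q-x$ for each of the five vertices $x$ in
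\[X=\{v,p_0,p_2,p_{n-2},p_n\}.\]
Call a color \emph{repeated} at $x$ if $\vph_x$ uses it twice on $N(x)$.  The
number of colors repeated at $x$ is $d(x)-k$.  So it suffices to show that
every color $\delta\notin\{\alpha,\beta\}$ is repeated at some vertex of $X$,
for then the degrees in $X$ sum to at least $5k+(k-2)=6\chi(Q)-8$.

Suppose that $\delta$ is repeated at no vertex of $X$, and let $w$ be the
unique $\delta$-neighbor of $v$ under $\vph_v$.  The colors of
$p_1,\ldots,p_{n-1}$ are repeated at $v$, so $\delta$ does not appear on
$p_0\cdots p_n$.  Hence the same vertices are colored $\delta$ in all five
colorings.  By Claim~3, $w$ is adjacent to $p_0,\ldots,p_n$.  In particular,
$w$ is a solitary neighbor of $p_0$ under $\vph_{p_0}$ and of $p_n$ under
$\vph_{p_n}$.  Our links at $p_0$ and $p_n$ have their ends in $X$, so Claim~3
applies to them too, and shows that $w$ is adjacent to $q$ and $q'$.  But now
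$vq'p_0\cdots p_nqv$ is a cycle of odd length $n+4$ in the bipartite graph
$B(w)$, a contradiction.
\end{proof}

\end{document}
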